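\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\three}{\mathbf{3}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Adding tails to product systems]{Adding tails to product systems, with applications to $\ca$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

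\begin{abstract}
Muhly--Tomforde and Kakariadis--Katsoulis embed a $\ca$-correspondence in an injective one by ``adding a tail'', so that its Cuntz--Pimsner algebra becomes a full corner. We determine how far this extends to product systems over a submonoid $P$ of a group. Every product system over $P$ has a tail if and only if $P$ is an Ore monoid. The tail can then be chosen injective, proper and induced by a $\ca$-dynamical system. The classical tails are split, in the sense that the original coefficient algebra is a direct summand, and we characterize the product systems that have a split tail. All aligned systems over $P$ have one exactly when $P$ is Ore and satisfies a chain condition; this covers every compactly aligned system over $\bbZ_+^d$. Without alignment, all product systems over $\bbZ_+^d$ have a split tail if and only if $d\le2$.
\end{abstract}

\maketitle

\section{Introduction}

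The starting point of this paper is a theorem of Kakariadis and Katsoulis \cite[Theorem 3.10]{KK}. For a non-injective $\ca$-correspondence $X$ over $A$, they construct a family of injective correspondences $Y\supseteq X$, over algebras of the form $A\oplus T$, such that $\O_X$ is a full corner of $\O_Y$. Their construction builds on the tail of Muhly and Tomforde \cite{MT}. It reduces questions about arbitrary correspondences to the injective case, and it leads to crossed product descriptions for the algebras of multivariable dynamics.

A single correspondence is a product system over $\bbZ_+$, and one would like to have the same reduction over other monoids. As far as we know, it has been available only for special classes. Farthing \cite{Far} obtained it for row-finite higher-rank graphs. Webster \cite{Web} extended her construction to finitely aligned graphs, with the Morita equivalence again proved in the row-finite case. Davidson, Fuller and Kakariadis \cite[Section 4]{DFK} added tails to $\ca$-dynamical systems over $\bbZ_+^d$, and Humeniuk \cite{Hum} proved a full corner theorem for dynamical systems over lattice-ordered abelian groups. In all these Morita equivalence results the left actions are by compact operators. Dor-On and Kakariadis \cite[Section 1.2]{DK} list the addition of tails among the techniques that lack a higher rank counterpart. Meanwhile, Sehnem \cite{Seh19,Seh22} has identified the appropriate algebra $\O_X$ for every product system over a submonoid $P$ of a group. The question therefore makes sense in that generality, and there we answer it.

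By a \emph{tail} for $X$ we mean an injective product system $Y$ which contains $X$ as a corner, in such a way that $\O_X$ is the corresponding full corner of $\O_Y$ (Definition~\ref{tail}). We call the tail \emph{split} if $A$ is a direct summand of the new coefficient algebra, as it is in \cite{KK,MT}. In Theorem~\ref{main} we show that every product system over $P$ has a tail if and only if $P$ is an Ore monoid. No assumption is made on the kernels of the left actions, on their compactness or on alignment. Moreover, $Y$ can be chosen to come from an action of $P$ by injective endomorphisms, with $\O_Y\simeq\O_X\otimes\K(\ell^2(P))$. In particular $Y$ is proper, which a split tail can never be unless $X$ is. When $X$ is proper, we also obtain a tail which is both split and proper.

Split tails for non-proper systems are more delicate. Theorem~\ref{criterion} gives a necessary and sufficient condition for a given system to have one. From it we deduce in Theorem~\ref{aligned} that all \emph{aligned} systems over $P$ have split tails precisely when $P$ is Ore and satisfies a chain condition. Aligned systems include the compactly aligned systems over right LCM monoids. The chain condition holds for $\bbZ_+^d$, for braid monoids and for finitely generated commutative monoids, but it fails for $\mathbb{Q}_+$. One might hope that alignment is superfluous, at least over $\bbZ_+^d$. Theorem~\ref{rank} shows that this is true for $d\le2$ and false for $d\ge3$.

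In Section~\ref{apps} we return to a single correspondence. We replace the sufficient conditions of \cite{KK} for $\O_X$ to be a corner by necessary and sufficient ones, and we draw consequences for dynamics and $\ca$-envelopes.

Our construction takes place inside the smash product of the gauge coaction, a standard object \cite{Exel,Qui} which also underlies Abadie's enveloping actions \cite{Aba}. What we add is the choice of subalgebras small enough to have $A$, rather than the whole fixed point algebra, as a corner. The ideals $J_{\ell,z}$ of Section~\ref{split} are modelled on those of \cite{DFK,Seh19}.

\section{Preliminaries}

We write $[\,\cdot\,]$ for closed linear span. Throughout, $P$ is a submonoid of a discrete group $G$ with unit $e$. For $g,h\in G$ we write $g\le h$ if $g^{-1}h\in P$, and we set $\dn h=\{g\in G: g\le h\}$. We say that $P$ is \emph{Ore} if $pP\cap rP\ne\emptyset$ for all $p,r\in P$. In that case we take $G=PP^{-1}$, so that every finite subset of $G$ has an upper bound in $P$.

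A \emph{product system} $X$ over $P$ consists of correspondences $(X_p,A,\phi_p)$ with $X_e=A$, and an associative multiplication inducing unitaries $X_p\otimes_AX_r\simeq X_{pr}$ \cite{Fow}. As in \cite{Seh19}, and unlike \cite{KK}, all left actions are assumed non-degenerate. The system is \emph{injective} if every $\phi_p$ is injective, \emph{proper} if $\phi_p(A)\subseteq\K(X_p)$ for all $p$, and \emph{regular} if it is both. A \emph{representation} of $X$ is a multiplicative family $t$ of linear maps with $t(\xi)^*t(\eta)=t(\langle\xi,\eta\rangle)$ for $\xi,\eta$ in the same fibre. The Fock representation on $\bigoplus_rX_r$ is denoted by $\lambda$.

A \emph{word} is a formal product $w=x_n\cdots x_1$, where each $x_i$ is either $\xi_i$ or $\xi_i^*$ with $\xi_i\in X_{p_i}$. Put $d_0=e$, and $d_i=p_id_{i-1}$ or $d_i=p_i^{-1}d_{i-1}$ accordingly. The \emph{degree} of $w$ is $d_n$ and its \emph{track} is $\{d_0^{-1},\dots,d_n^{-1}\}$. A \emph{polynomial} is a linear combination of words of one degree, and its track is the union of their tracks. The operator $\lambda(w)$ vanishes on $X_r$ unless $r$ is an upper bound for the track of $w$. If it is, then induction on $n$ gives, for every representation $t$,
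\begin{equation}\label{deep}
t(w)t(\eta)=t(\lambda(w)\eta),\qquad \eta\in X_r.
\end{equation}

A $\ca$-algebra $D$ is \emph{graded} if there is an injective $*$-homomorphism $\delta\colon D\to D\otimes\ca_r(G)$ for which the spaces $D_g=\{d:\delta(d)=d\otimes u_g\}$ have dense span. It is then the reduced cross-sectional algebra of the Fell bundle $(D_g)$ \cite[Chapter 19]{Exel}. Hence two graded algebras generated by representations of $X$, with $X_p$ in degree $p$, are canonically isomorphic as soon as they give the same norm to each polynomial of degree $e$.

For $r\in P$ and a finite set $F\subseteq G$, let
\[
I_{r,F}=\bigcap\{\ker\phi_{r^{-1}s}: s\ge r,\text{ and } s\ge g \text{ for some } g\in F \text{ with } g\not\le r\},
\]
where an empty intersection equals $A$. We denote by $\O_X$ the reduced version of Sehnem's covariance algebra. By \cite[Section 3]{Seh19}, it is the graded algebra generated by an injective representation of $X$ in which every polynomial $b$ of degree $e$ has norm
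\begin{equation}\label{norm}
\|b\|=\inf_F\ \sup_{r\in P}\ \big\|\lambda(b)|_{X_rI_{r,F}}\big\|.
\end{equation}
We regard $X$ as a subset of $\O_X$. For $P=\bbZ_+$ this is the Cuntz--Pimsner algebra of \cite{Kat04}, and for compactly aligned systems over $\bbZ_+^d$ it is the Cuntz--Nica--Pimsner algebra \cite{Seh19}.

\begin{lemma}\label{fock}
Let $b$ be a polynomial and let $F\subseteq G$ be finite.
\begin{itemize}
\item[(i)] In $\O_X$ we have $\|b\|\le\|\lambda(b)\|$.
\item[(ii)] If $b$ has degree $e$ and $F$ contains its track, then $b\eta=\lambda(b)\eta$ in $\O_X$ for all $\eta\in X_rI_{r,F}$.
\item[(iii)] For every $c\in(\O_X)_e$,
\[
\|c\|=\sup\{\|c\eta\|: r\in P,\ \eta\in X_rI_{r,F},\ \|\eta\|\le1\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{norm} to $b^*b$. For (ii), we may assume that $b$ is a word. If $r$ bounds its track, use \eqref{deep}. Otherwise the track contains some $g\not\le r$, so $\lambda(b)\eta=0$. Also $\eta X_{r^{-1}s}=0$ whenever $s\ge r,g$. Thus $\lambda(b)\lambda(\eta)=0$, and $b\eta=0$ by (i).

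The right side of (iii) is at most $\|c\|$, and it decreases as $F$ grows. For a polynomial whose track lies in $F$, it is at least $\|c\|$ by (ii) and \eqref{norm}. This proves (iii) for all polynomials and all $F$, and the general case follows by density.
\end{proof}

\begin{lemma}\label{unique}
Let $P$ be Ore and let $Y$ be an injective product system. Let $D$ be a graded algebra generated by an injective representation $t$ of $Y$ with $t(Y_p)\subseteq D_p$. Then $D$ is canonically isomorphic to $\O_Y$ if and only if, for each $p\in P$, the only $c\in D_e$ with $c\,t(Y_p)=0$ is $c=0$.
\end{lemma}

\begin{proof}
Here $I_{r,F}$ is the whole coefficient algebra if $r$ bounds $F$, and is zero otherwise. So $\O_Y$ has the stated property, by Lemma~\ref{fock}(iii) with $F=\{p\}$.

Conversely, let $b$ have degree $e$ and let $r$ bound its track. By \eqref{deep}, the $\ca$-algebra generated by $t(b^*b)$ acts on the Hilbert module $t(Y_r)$. The action is faithful by hypothesis. Hence $\|t(b)\|=\|\lambda(b)|_{Y_r}\|$ for every such $r$, and this is the norm \eqref{norm}.
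\end{proof}

\begin{definition}\label{tail}
A \emph{tail} for $X$ is an injective product system $Y$ over $P$, with coefficient algebra $B$, together with a projection $q\in M(B)$ such that
\begin{itemize}
\item[(i)] $(qY_pq)_{p\in P}$ is identified with $X$, and $Y_pq=[BX_p]$ for all $p$;
\item[(ii)] the inclusion $X\subseteq Y$ induces an isomorphism $\O_X\simeq q\O_Yq$;
\item[(iii)] $q$ is full in $\O_Y$.
\end{itemize}
The tail is \emph{split} if $q$ is central in $M(B)$.
\end{definition}

For a split tail, (i) says that $B=A\oplus T$ and $Y_pq=X_p$. This is the situation of \cite{KK,MT}. In general, (i) says that the same description of $X$, as the restriction of $Y$ to an ideal, holds up to Morita equivalence; the ideal is $[BqB]$.

\section{A regular tail for product systems}\label{regular}

Let $P$ be Ore and let $X$ be a product system over $P$. Set
\[
D=\O_X,\qquad \fD=D\otimes\K(\ell^2(P)),\qquad q=1\otimes E_{e,e},
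\]
where the $E_{h,k}$ are the matrix units. We give $D_g\otimes E_{h,k}$ the degree $h^{-1}gk$. This makes $\fD$ a graded algebra: follow $\delta\otimes\id$ by conjugation with the unitary $\sum_h1\otimes E_{h,h}\otimes u_h$.

Consider the isometries $R_p=\sum_h1\otimes E_{hp,h}$ in $M(\fD)$ and the injective endomorphisms $\beta_p(x)=R_pxR_p^*$ of $\fD$. They satisfy $R_rR_p=R_{pr}$ and $R_p^*\fD_e\subseteq\fD_p$. Define
\[
B=\ca\big(\xi\otimes E_{rh,h}: r,h\in P,\ \xi\in X_r\big)\subseteq\fD_e.
\]
The algebra $B$ is invariant under every $\beta_p$. It contains all $A\otimes E_{h,h}$, and hence an approximate unit for $\fD$. The space $[\sum_hX_h\otimes E_{h,e}]$ lies in $B$ and is invariant under left multiplication by the generators of $B$ and their adjoints. Therefore
\begin{equation}\label{column}
Bq=\Big[\sum_hX_h\otimes E_{h,e}\Big].
\end{equation}

We will need to enlarge $B$ later. Call a $\ca$-algebra $B'$ \emph{admissible} if $B\subseteq B'\subseteq\fD_e$, $B'q=Bq$, and $\beta_p(B')\subseteq B'$ for all $p$.

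\begin{proposition}\label{build}
If $B'$ is admissible, then the spaces $Y_p=R_p^*B'$ form a regular tail for $X$, and $\O_Y\simeq\fD$. Moreover, $Y_p$ is unitarily equivalent to $[\beta_p(B')B']$ with left action $\beta_p$.
\end{proposition}

\begin{proof}
Since $B'$ contains an approximate unit for $\fD$, we have $q\in M(B')$ and $R_pR_p^*B'=[\beta_p(B')B']$. Hence $Y_p^*Y_p\subseteq B'$. The identity $bR_p^*=R_p^*\beta_p(b)$ gives $[B'Y_p]=Y_p$, and so
\[
[Y_pY_r]=R_p^*R_r^*B'=Y_{pr}.
\]
Thus $Y$ is a product system, and $y\mapsto R_py$ is the required unitary equivalence. It is proper, because $b=R_p^*\beta_p(b)R_p\in[Y_pY_p^*]$ for $b\in B'$.

If $c\in\fD$ and $cY_p=0$, then $cR_p^*=0$ and so $c=0$. Hence $Y$ is injective, and Lemma~\ref{unique} identifies $\O_Y$ with the subalgebra of $\fD$ that $Y$ generates. This subalgebra contains
\[
R_p^*(A\otimes E_{p,p})=A\otimes E_{e,p}\quad\text{and}\quad R_p^*(X_p\otimes E_{p,e})=X_p\otimes E_{e,e}
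\]
for all $p$, so it equals $\fD$. Finally, \eqref{column} gives $Y_pq=[\sum_hX_{hp}\otimes E_{h,e}]$. This yields condition (i) of Definition~\ref{tail}, and (ii) and (iii) are now clear.
\end{proof}

Split tails will be obtained by cutting down this construction.

\begin{lemma}\label{cut}
Let $B'$ be admissible, let $T$ be an ideal of $B'$ with $Tq=0$, and set $W=[B'qB']+T$. Assume that
\begin{itemize}
\item[(a)] $R_p^*T\subseteq[W\fD]$ for all $p\in P$;
\item[(b)] the only $c\in\fD_e$ with $cW=0$ is $c=0$.
\end{itemize}
Then $X$ has a split tail with coefficient algebra $A\oplus T$. If $W=B'$, then this tail is regular.
\end{lemma}

\begin{proof}
Let $Y$ be as in Proposition~\ref{build}, and put
\[
B_1=(A\otimes E_{e,e})\oplus T,\qquad Y^1_p=[B_1Y_pB_1].
\]
Then $[B_1B'B_1]=B_1$ and $[B'B_1B']=W$. By (a) and Definition~\ref{tail}(i) we have $Y_pB_1\subseteq[W\fD]$. An approximate unit of $W$ therefore gives $[WY_pB_1]=[Y_pB_1]$, and
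\[
[Y^1_pY^1_r]=[B_1Y_pWY_rB_1]=[B_1Y_pY_rB_1]=Y^1_{pr}.
\]
So $Y^1$ is a product system over $B_1$. The projection $q$ is central in $M(B_1)$, and $Y^1_pq=X_p\otimes E_{e,e}$.

Suppose that $c\in\ca(Y^1)$ has degree $e$ and that $cY^1_p=0$. Then $cB_1Y_pW=0$. Applying (b) to $x^*x$ for $x\in cB_1Y_p$, we get $cB_1Y_p=0$. Hence $cB_1=0$, and so $c=0$. Thus $Y^1$ is injective, and $\O_{Y^1}=\ca(Y^1)$ by Lemma~\ref{unique}.

The corner $q\,\ca(Y^1)q$ contains $X\otimes E_{e,e}$ and lies in $q\fD q$, so it equals $D\otimes E_{e,e}$. For fullness, note that $qY_pT\subseteq Y^1_p$ and
\[
[(qY_pT)^*(qY_pT)]=[T(1\otimes E_{p,p})T].
\]
These spaces span a dense subspace of $T$, so the ideal generated by $q$ contains $B_1$.

If $W=B'$, then $B_1\subseteq[B_1Y_pWY_p^*B_1]=[Y^1_p(Y^1_p)^*]$, and $Y^1$ is proper.
\end{proof}

The following examples will show that our hypotheses on $P$ are needed. Here $P$ is arbitrary. Let $K$ be a compact Hausdorff space. Let $(S_k)_{k\in K}$ be upward directed and downward closed subsets of $G$ such that $\Omega=\{(g,k):g\in S_k\}$ is open in $G\times K$. Form the reduced crossed product of $C_0(G\times K)$ by $G$, where $(u_rfu_r^*)(g,k)=f(gr,k)$. Put
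\begin{equation}\label{model}
A=C_0(\Omega),\qquad X_r=u_rA,\qquad U_r=\{(g,k):(gr,k)\in\Omega\}.
\end{equation}
Since $U_r\subseteq\Omega$ for $r\in P$, this is a product system, and $\K(X_r)=C_0(U_r)$.

\begin{lemma}\label{modellemma}
For the system \eqref{model} we have $(\O_X)_e=A$. Moreover, $[X_rX_r^*]=C_0(U_r)$ and $(\O_X)_r=X_r$ for all $r\in P$.
\end{lemma}

\begin{proof}
In the crossed product, a word $w$ of degree $e$ is a function $f_w\in A$. It vanishes at $(g,k)$ unless $gh\in S_k$ for all $h$ in the track of $w$. Let $F$ contain this track and let $\eta=fu_r\in X_rI_{r,F}$. We claim that $\lambda(w)\eta=f_w\eta$.

If $r$ bounds the track, this is \eqref{deep}. Otherwise, pick $h\not\le r$ in the track, so that $\lambda(w)\eta=0$. If $f(g,k)\ne0$, then $gr\in S_k$, while $gs\notin S_k$ for all $s\ge r,h$ by the definition of $I_{r,F}$. As $S_k$ is directed, $gh\notin S_k$. Hence $f_w\eta=0$, which proves the claim.

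By \eqref{norm}, $w=f_w$ in $\O_X$, and the first two assertions follow. If $w$ has degree $r\in P$, then $r$ lies in the track of $ww^*$. So $ww^*\in[X_rX_r^*]$, and $w\in[X_rX_r^*w]\subseteq X_r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a submonoid $P$ of a group, the following are equivalent.
\begin{itemize}
\item[(i)] $P$ is Ore.
\item[(ii)] Every product system over $P$ has a tail.
\item[(iii)] Every product system $X$ over $P$ has a regular tail $Y$, induced by an action of $P$ by injective endomorphisms, such that
\[
\O_Y\simeq\O_X\otimes\K(\ell^2(P)).
\]
\item[(iv)] Every proper product system over $P$ has a regular split tail.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{build} with $B'=B$ gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial.

For (i)$\Rightarrow$(iv), let $T$ be the annihilator of the ideal $[BqB]$ in $B$. Given $a\in A$ and $h\in P$, choose $k\in[X_hX_h^*]$ acting on $X_h$ as $a$ does. By \eqref{column},
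\[
k\otimes E_{h,h}\in[BqB]\qquad\text{and}\qquad(a-k)\otimes E_{h,h}\in T.
\]
The ideal $[BqB]+T$ thus contains every $A\otimes E_{h,h}$, so it equals $B$. Now apply Lemma~\ref{cut}.

Finally, suppose that $pP\cap rP=\emptyset$. Consider the system \eqref{model} where $K$ is a point and $S=\dn p$. It is proper, since $\Omega$ is discrete. By Lemma~\ref{modellemma}, the characteristic function $a$ of $\{e\}$ lies in $[X_pX_p^*]\subseteq\O_X$. If $Y$ were a tail, then $\lambda(Y_p)^*\lambda(Y_r)=0$, so $Y_p^*Y_r=0$ in $\O_Y$ by Lemma~\ref{fock}(i). Hence $aY_r=0$, contrary to injectivity. So (ii) and (iv) both fail.
\end{proof}

\begin{remark}
In a split tail, $\phi_p(a)$ on $X_p=Y_pq$ is a compression of $\phi_p(a)$ on $Y_p$. A non-proper system therefore has no regular split tail, and the tail in (iii) cannot be split in general.
\end{remark}

\section{Split tails}\label{split}

We begin with a criterion that involves only $\O_X$.

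\begin{theorem}\label{criterion}
Let $P$ be Ore, let $X$ be a product system over $P$, and put $D=\O_X$. Then $X$ has a split tail if and only if there are $\ca$-subalgebras $C_z\subseteq D_e$, $z\in P$, with $AC_z\subseteq C_z$ and $C_zX_z=0$, such that the right ideals $M_z=[X_zD+C_zD]$ satisfy, for all $p,r,z\in P$,
\begin{itemize}
\item[(T1)] $M_{zp}\subseteq M_z$;
\item[(T2)] $X_rM_z\subseteq M_{rz}$ and $X_r^*M_{rz}\subseteq M_z$;
\item[(T3)] $C_zM_{zp}\subseteq M_{zp}$;
\item[(T4)] the only $c\in D_e$ with $cM_z=0$ is $c=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(Y,q)$ be a split tail. Put $Z_z=qY_z(1-q)$ and $C_z=[Z_zZ_z^*]\subseteq q\O_Yq=D$. Then $qY_z=X_z\oplus Z_z$, with $Z_z^*X_z=0$ and $X_zZ_z^*=0$. Hence
\[
M_z=[qY_zY_z^*qD]=[qY_z\O_Yq].
\]
Conditions (T1)--(T3) follow from $Y_rY_z\subseteq Y_{rz}$ and $Y_r^*Y_{rz}\subseteq Y_z$. Condition (T4) follows from Lemma~\ref{unique}.

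Conversely, use the notation of Section~\ref{regular}. Let $B'$ be generated by $B$ and all $C_z\otimes E_{zp,zp}$. The new generators annihilate $Bq$ by \eqref{column}, so $B'$ is admissible. Let $T$ be the ideal of $B'$ generated by all $C_z\otimes E_{z,z}$. Then $Tq=0$; put $W=[B'qB']+T$. Consider the right ideal
\[
\fM=\Big[\sum_{z,h}M_z\otimes E_{z,h}\Big]\subseteq\fD.
\]
By (T2) and (T3) we have $B'\fM\subseteq\fM$, and therefore $T\subseteq\fM$. By (T1), $R_p^*\fM\subseteq\fM$. Since $W$ contains $([X_zX_z^*]+C_z)\otimes E_{z,z}$, we also have $\fM\subseteq[W\fD]$. This gives condition (a) of Lemma~\ref{cut}.

If $c\in\fD_e$ and $cW=0$, then $c\fM=0$. The $(z,z)$ entry of $c^*c$ lies in $D_e$ and annihilates $M_z$, so it vanishes by (T4). Hence $c=0$, which is condition (b).
\end{proof}

Declare two elements of $G$ adjacent if they are comparable. For $\ell,z\in P$, let $\Gamma(\ell,z)$ be the connected component of $e$ in $\dn\ell\cap\dn z$. This set increases with $\ell$ and with $z$.

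\begin{definition}
The monoid $P$ satisfies the \emph{chain condition} if, for all $z\in P$ and all $\ell_1\le\ell_2\le\cdots$ in $P$, the sequence $\Gamma(\ell_n,z)$ is eventually constant. A product system $X$ is \emph{aligned} if $(\O_X)_p=[X_p(\O_X)_e]$ for all $p\in P$.
\end{definition}

The chain condition is discussed in Section~\ref{chain}. If $P$ is right LCM and $X$ is compactly aligned, then Nica covariance of $\lambda$ \cite{Fow,KL} and Lemma~\ref{fock}(i) give $(\O_X)_p=[\sum_sX_{ps}X_s^*]$. So $X$ is aligned. For $\ell,z\in P$, define
\[
J_{\ell,z}=\bigcap\{\ker\phi_s: s\in P,\ \Gamma(\ell s,z)\ne\Gamma(\ell,z)\}.
\]

\begin{lemma}\label{J}
Let $D=\O_X$ and $\ell,z,p,r,s\in P$.
\begin{itemize}
\item[(i)] We have $J_{\ell,zp}\subseteq J_{\ell,z}=J_{r\ell,rz}$ and $J_{\ell,z}X_s\subseteq X_sJ_{\ell s,z}$. If $\ell\ge z$, then $J_{\ell,z}=A$.
\item[(ii)] If $r\le z$ and $r\not\le\ell$, then $X_r^*D_\ell J_{\ell,z}=0$.
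\item[(iii)] Assume the chain condition and fix $z$. If $c\in D_e$ and $cX_\ell J_{\ell,z}=0$ for all $\ell$, then $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\Gamma(\ell s,zp)=\Gamma(\ell,zp)$, then $\Gamma(\ell s,z)\subseteq\dn\ell$, and so $\Gamma(\ell s,z)=\Gamma(\ell,z)$. This gives the first inclusion. The equality holds because $\Gamma(r\ell,rz)=r\Gamma(\ell,z)$.

Let $a\in J_{\ell,z}$ and $\xi\in X_s$. If $\Gamma(\ell ss',z)\ne\Gamma(\ell s,z)$, then $aX_{ss'}=0$, so $\langle a\xi,a\xi\rangle\in\ker\phi_{s'}$. Hence $\langle a\xi,a\xi\rangle\in J_{\ell s,z}$, that is, $a\xi\in X_sJ_{\ell s,z}$. If $\ell\ge z$, then $\Gamma(\ell s,z)=\dn z$ for all $s$.

(ii) Let $\xi\in X_r$ and $a\in J_{\ell,z}$, and let $w$ be a word of degree $\ell$. If $\ell s\ge r$, then $r\in\Gamma(\ell s,z)\setminus\Gamma(\ell,z)$, so $aX_s=0$. If $\ell s\not\ge r$, then $\lambda(\xi)^*X_{\ell s}=0$. Thus $\lambda(\xi^*wa)=0$, and Lemma~\ref{fock}(i) applies.

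(iii) We first show that $A$ acts faithfully on $\bigoplus_sX_sJ_{rs,z}$, for each $r\in P$. Let $0\ne a\ge0$. By the chain condition, there is an $s$ with $aX_s\ne0$ such that $\Gamma(rss',z)=\Gamma(rs,z)$ whenever $aX_{ss'}\ne0$. As in (i), this gives $aX_s\subseteq X_sJ_{rs,z}$. Since $a^2X_s\ne0$, the element $a$ acts non-trivially on $X_sJ_{rs,z}$.

Now let $\|c\|=1$, and choose a polynomial $b$ of degree $e$ with $\|b-c\|<1/4$. By Lemma~\ref{fock}, some $X_r$ contains a contraction $\eta$ with $b\eta\in X_r$ and $\|b\eta\|>3/4$. The faithful action above is isometric, so there is a contraction $\zeta\in X_sJ_{rs,z}$, for some $s$, with $\|b\eta\zeta\|>3/4$. Then $\eta\zeta\in X_{rs}J_{rs,z}$ and $c\eta\zeta\ne0$.
\end{proof}

\begin{theorem}\label{aligned}
Every aligned product system over $P$ has a split tail if and only if $P$ is Ore and satisfies the chain condition. If $P$ is right LCM, the same holds with ``compactly aligned'' in place of ``aligned''.
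\end{theorem}

\begin{proof}
Assume both conditions on $P$, and let $X$ be aligned. Put
\begin{equation}\label{C}
N_{\ell,z}=[D_\ell J_{\ell,z}],\qquad C_z=\ca\big(N_{\ell,z}N_{\ell,z}^*:\ell\not\ge z\big).
\end{equation}
Then $AC_z\subseteq C_z$, and $C_zX_z=0$ by Lemma~\ref{J}(ii). For $\ell\ge z$, alignment gives $N_{\ell,z}=D_\ell\subseteq[X_zD]$. As $X_z\subseteq N_{z,z}$, it follows that
\[
M_z=\Big[\sum_{\ell\in P}N_{\ell,z}D\Big].
\]
By Lemma~\ref{J}(i), $N_{\ell,zp}\subseteq N_{\ell,z}$ and $X_rN_{\ell,z}\subseteq N_{r\ell,rz}$. The space $X_r^*N_{\ell,rz}$ lies in $N_{r^{-1}\ell,z}$ if $r\le\ell$, and is zero otherwise by Lemma~\ref{J}(ii). This proves (T1) and (T2). Condition (T3) holds because $D_eN_{\ell,zp}\subseteq N_{\ell,zp}$, and (T4) is Lemma~\ref{J}(iii). So $X$ has a split tail.

For the converse we use the systems \eqref{model}, which are aligned by Lemma~\ref{modellemma}. When $P$ is right LCM they are compactly aligned, since directedness gives $U_p\cap U_r=U_s$ whenever $pP\cap rP=sP$. The proof of Theorem~\ref{main} shows that $P$ must be Ore.

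Suppose that $\Gamma(\ell_n,z)$ is strictly increasing for some $\ell_1\le\ell_2\le\cdots$. Let $(k_n)$ be a dense sequence of distinct points in $K=[0,1]$, and put
\[
S_{k_n}=\dn\ell_n,\qquad S_k=\bigcup_n\dn\ell_n\quad\text{for all other }k.
\]
Each $g\in\bigcup_n\dn\ell_n$ lies in all but finitely many $S_k$, so $\Omega$ is open.

Assume that the resulting system has a split tail, and let $(C_h)$ be as in Theorem~\ref{criterion}. Since $D_e=A$, we have $C_h=C_0(V_h)$ for an open set $V_h$ disjoint from $U_h$. Then $M_h\cap A=C_0(W_h)$, where $W_h=U_h\cup V_h$. By (T1) we have $W_{hp}\subseteq W_h$, and by (T4) each $W_h$ is dense in $\Omega$. By (T2),
\begin{equation}\label{good}
(g,k)\in W_{rh}\iff(gr,k)\in W_h\qquad\text{for }(g,k)\in U_r.
\end{equation}
Choose $n$ with $(e,k_n)\in W_z$. Applying \eqref{good} along paths in $\Gamma(\ell_n,z)$, we get $(g,k_n)\in W_{g^{-1}z}$ for every $g\in\Gamma(\ell_n,z)$.

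Some $g\in\Gamma(\ell_n,z)$ is adjacent to some $g'\in\Gamma(\ell_{n+1},z)\setminus\Gamma(\ell_n,z)$. Necessarily $g'\not\le\ell_n$, and so $g\le g'\le z$. With $h=g^{-1}g'$, we obtain $(g,k_n)\in W_{g^{-1}z}\subseteq W_h$. This point is not in $U_h$, because $g'\notin S_{k_n}$. It is in the closure of $U_h$, because $g'\in S_k$ for all but finitely many $k$, and so it is not in $V_h$ either. This is a contradiction.
\end{proof}

Alignment cannot be omitted from Theorem~\ref{aligned}. Over $\bbZ_+^d$ we can say exactly when it is needed.

\begin{theorem}\label{rank}
For each $d$, every compactly aligned product system over $\bbZ_+^d$ has a split tail. Every product system over $\bbZ_+^d$ has a split tail if and only if $d\le2$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{aligned} and Proposition~\ref{chainprop}. It covers $d=1$, where compact alignment is automatic.

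For $d=2$, define $C_z$ by \eqref{C}, but with $N_{\ell,z}=X_\ell J_{\ell,z}$. The preceding proof applies unchanged, except for (T3). For that we must show that
\[
N_{m,z}N_{m,z}^*N_{\ell,z+p}\subseteq M_{z+p}\qquad\text{when }m\not\ge z.
\]
By symmetry, assume that $m_2<z_2$. If $\ell_2>m_2$, then Lemma~\ref{J}(ii) with $r=(0,m_2+1)$ gives $X_\ell^*N_{m,z}=0$. If $\ell_2<m_2$, then the same lemma with $r=(0,\ell_2+1)$ gives $X_m^*N_{\ell,z+p}=0$. So we may assume that $\ell_2=m_2$, and then $\ell$ and $m$ are comparable. If $m\le\ell$, then $X_mX_m^*N_{\ell,z+p}\subseteq N_{\ell,z+p}$. If $m=\ell+s$, then Lemma~\ref{J}(i) gives
\[
X_mX_m^*N_{\ell,z+p}\subseteq[X_mX_s^*J_{\ell,z+p}]\subseteq[X_mJ_{m,z+p}X_s^*]\subseteq M_{z+p}.
\]

A counterexample for $d=3$ is given in Proposition~\ref{counter}. For $d>3$, extend it by zero fibres outside $\bbZ_+^3$. By \eqref{norm} this does not change $\O_X$, and a family $(C_z)$ as in Theorem~\ref{criterion} would restrict to such a family over $\bbZ_+^3$.
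\end{proof}

Theorem~\ref{rank} applies in particular to the product system of any finitely aligned higher-rank graph. We do not claim that the tail comes from a graph.

\section{Applications to $\ca$-correspondences and tensor algebras}\label{apps}

We first determine which split extensions of a single correspondence $X$ have $\O_X$ as a corner. Let $Y$ be an injective correspondence over $A\oplus T$, let $q$ be the projection onto $A$, and assume that $Yq=qYq=X$. Put
\[
Z=qY(1-q),\qquad S=(1-q)Y,\qquad Z_n=Z\otimes S^{\otimes n}\quad(n\ge0).
\]
As usual, $J_X=(\ker\phi_X)^\perp\cap\phi_X^{-1}(\K(X))$.

\begin{proposition}\label{single}
The inclusion $X\subseteq Y$ induces an isomorphism $\O_X\simeq q\O_Yq$ if and only if
\begin{itemize}
\item[(i)] $J_XZ=0$;
\item[(ii)] the ideals $[Z_n^*Z_n]$ of $T$ are pairwise orthogonal;
\item[(iii)] every $k\in\K(Z_n)$, $n\ge0$, equals $\phi_Z(a)\otimes\id$ for some $a\in A$ that acts compactly on both $X$ and $Z$.
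\end{itemize}
\end{proposition}

\begin{proof}
Assume (i)--(iii). By (i), the representation of $X$ in $\O_Y$ is covariant. So $\ca(X)\simeq\O_X$, by the gauge-invariant uniqueness theorem \cite{Kat04}. The corner $q\O_Yq$ is spanned by $\ca(X)$ and the spaces $X^iZ_nZ_m^*(X^j)^*$. By (ii), these vanish for $n\ne m$. Let $k$ and $a$ be as in (iii). Covariance in $\O_Y$ gives $a=k_X+k_Z$, with $k_X\in[XX^*]$ and $k_Z\in[ZZ^*]$. The elements $k$ and $k_Z$ agree on $Y^{\otimes(n+1)}$, so they are equal by Lemma~\ref{unique}. Hence $k=a-k_X\in\ca(X)$.

Conversely, assume that $q\O_Yq=\O_X$. Since $X^*Z=0$ and $J_X\subseteq[XX^*]$, we get (i). For $n>m$, the space $Z_nZ_m^*$ lies in $(\O_X)_{n-m}\subseteq[X\O_X]$ and is annihilated by $X^*$. It is therefore zero, which is (ii).

For (iii), write $k=a-c$ with $a\in A$ and $c\in[X(\O_X)_0X^*]$. If $(v_\mu)$ is an approximate unit of $[XX^*]$, then $v_\mu a=v_\mu c\to c$. So $c\in[XX^*]$, and $a$ acts on $X$ as $c$. If $(v_\mu)$ is an approximate unit of $[ZZ^*]$, then $v_\mu a=v_\mu k\to k$. So $k\in[ZZ^*]$, and $a$ acts on $Z$, hence on $Z_n$, as $k$.
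\end{proof}

For the tails of \cite{KK}, $Z_n$ is the tensor product of the modules on the first $n+1$ edges of the unique infinite path into the distinguished vertex. This path has distinct vertices, which gives (ii). All its modules but the first are equivalence bimodules, so $\K(Z_n)=\K(Z)\otimes\id$. Conditions (i) and (iii) then follow from the requirements imposed in \cite{KK} on the first edge. Those requirements ask that \emph{every} element acting compactly on $Z$ act compactly on $X$; Proposition~\ref{single} shows that one such lift of each $k$ suffices. Whether the corner is full is a separate matter, which is decided by the ideal theory of \cite{Kat07}.

Next, \cite[Section 4]{KK} relates the algebra of a multivariable system to that of a single injective endomorphism, up to Morita equivalence and with control on the new coefficient algebra. We obtain a result of this kind for all correspondences.

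\begin{corollary}\label{dynamics}
For every correspondence $X$ over $A$, the algebra $\O_X\otimes\K$ is the Cuntz--Pimsner algebra of an injective endomorphism of a $\ca$-algebra $B$ with the following property. There are ideals $0=I_0\subseteq I_1\subseteq\cdots$ with dense union in $B$, such that each $I_{n+1}/I_n$ is Morita equivalent to a quotient of $A$. In particular, $B$ is nuclear or type I whenever $A$ is.
\end{corollary}

\begin{proof}
Take $B$ as in Section~\ref{regular}, and let $I_n$ be generated by the $A\otimes E_{j,j}$ with $j<n$. Consider a product of generators of $B$ and their adjoints which starts and ends at the index $n$. If it passes through an index $j<n$, then it lies in $I_n$. Otherwise it lies in $\beta_n(qBq)=A\otimes E_{n,n}$. So the full corner of $I_{n+1}/I_n$ at $n$ is a quotient of $A$.
\end{proof}

Mukohara and Suzuki \cite[Section 2]{MS} recently obtained a related crossed product decomposition from Kasparov's stabilization theorem. They assume that $A$ is $\sigma$-unital and that $X$ is injective, full and countably generated. None of this is needed above.

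Finally, Sehnem \cite{Seh22} proved that $\O_X$ is the $\ca$-envelope of the tensor algebra of $X$, for every product system. Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}
Let $X$ be a product system over an Ore monoid. The $\ca$-envelope of its tensor algebra is a full corner of the $\ca$-envelope of the tensor algebra of an injective $\ca$-dynamical system over the same monoid.
\end{corollary}

\section{Appendix: A product system without a split tail}\label{appendix}

We construct the example needed for Theorem~\ref{rank}. Let $\sigma$ be an irrational rotation of $\bbT=\mathbb{R}/\bbZ$, and let $\bbT^\circ$ be the complement of the orbit of $0$. Let $H=L^2[0,1]$, and let $\kappa$ be multiplication by the variable. If $\varepsilon_j$ are the Rademacher functions, then the unitaries $v_j=\kappa+i\varepsilon_j(1-\kappa^2)^{1/2}$ converge weakly to $\kappa$. Choose $x_j\in\bbT^\circ$ strictly decreasing to $0$, and a norm continuous unitary-valued function $v$ on $\bbT\setminus\{0\}$ with $v(x_j)=v_j$. Let $H'$ be another infinite-dimensional Hilbert space.

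The vertex space $\Omega$ is a disjoint union of circles. One of them is $\bbT_*$, with points $x_*$. The others are $\bbT_{m,n,i}$, for $m,n\in\bbZ_+$ and $i\in\{0,1\}$, with points $(m,n,i;x)$. Edges come in three colours, and each carries a Hilbert space, its \emph{weight}. Arrows point from the range of an edge to its source. The edges of colour $1$ are
\begin{align*}
(m,n,i;x)&\to(m-1,n,i;x) &&\text{if }m\ge1,\ \sigma^{-m}x\ne0, &&\text{weight }\bbC,\\
(0,n,0;x)&\to(\sigma^{-n}x)_* &&\text{for all }x, &&\text{weight }H,\\
x_*&\to(\sigma x)_* &&\text{if }x\ne0, &&\text{weight }\bbC.
\end{align*}
The edges of colour $2$ are defined in the same way, with the first two coordinates interchanged. The edges of colour $3$ are $(m,n,0;x)\to(m,n,1;x)$, with weight $H'$.

Each colour defines a correspondence over $A=C_0(\Omega)$. It is the completion of the compactly supported continuous sections of the weights, where inner products are summed over the edges with a given source. Inspection shows that, from any vertex, a path of colours $ij$ exists exactly when a path of colours $ji$ does, and that the two have the same source and weight. We identify their weights by the identity, with one exception. At $(0,0,0;x)$, the vector $\xi$ on the path $21$ is identified with $v(x)\xi$ on the path $12$. A path using all three colours has no edge of weight $H$, so the hexagon relation holds trivially. By \cite{FS}, these data define a product system $X$ over $\bbZ_+^3$.

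\begin{proposition}\label{counter}
The system $X$ has no split tail.
\end{proposition}

\begin{proof}
Let $D=\O_X$ and $\three=(0,0,1)$. Let $q_*,q_n\in A$ be the characteristic functions of $\bbT_*$ and $\bbT_{n,n,0}$. Assume that $(C_z)$ is as in Theorem~\ref{criterion}, and put $C=C_\three$.

\medskip\noindent\textbf{Step 1: representations.}
Let $b$ be a polynomial of degree $0$, let $x\in\bbT^\circ$, and let $r=(m,m,0)$ with $m$ large. Consider the following three paths:
\begin{itemize}
\item the path of degree $r$ from $x_*$, of weight $\bbC$;
\item the path of degree $r$ from $(n,n,0;x)$, of weight $H$, which we read with the edges of colour $1$ first;
\item the path of degree $(n,n,1)$ from $(n,n,0;x)$, of weight $H'$.
\end{itemize}
Each is determined by its degree, its source and the circle containing its range. So the compressions of $\lambda(b)$ by $q_*$ and $q_n$ induce operators $\chi_x(b)$, $\pi_x(b)$ and $\pi'_x(b)$ on the three weights, independent of large $m$.

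For a given finite $F$ and large $m$, we have $q_*\in I_{r,F}$. The characteristic function of $\bbT_{0,0,1}$ lies in every $I_{s,F}$. By Lemma~\ref{fock}(ii), $\chi_x$ therefore extends to a character of $q_*D_0q_*$, and $\pi_x,\pi'_x$ extend to representations of $q_nD_0q_n$. The same lemma shows that $\pi'_x(c)=0$ if $cX_\three=0$, and that $\pi_x(c)=0$ if $cX_\ell=0$ for some $\ell$ with $\ell_3=0$.

Paths of any degree $(s_1,s_2,0)$ exist from all but finitely many points of $\bbT_*$. So if $(m,m,0)\in F$, then $q_*X_sI_{s,F}=0$ unless $s\ge(m,m,0)$ and $s_3=0$. By \eqref{norm}, $\|c\|=\sup_x|\chi_x(c)|$ for $c\in q_*D_0q_*$. The function $x\mapsto\chi_x(c)$ is continuous on $\bbT^\circ$, since this holds for polynomials.

As $q_*X_\three=0$, condition (T4) gives $q_*Cq_*\ne0$. Choose a positive $c'\in q_*Cq_*$ of norm one, and an open interval such that $\chi_x(c')\ge1/2$ for all $x\in\bbT^\circ$ in it. Fix $n$ such that $\sigma^{-n}0$ lies in this interval. Let $\omega$ be a free ultrafilter, and let $\pi=(\pi_{x_j})_j$ be the representation of $q_nD_0q_n$ on the ultrapower $H^\omega$.

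\medskip\noindent\textbf{Step 2: $\pi(c)$ is compact for $c\in q_nCq_n$.}
Let $w$ be a word of degree $0$ and put $\rho=(n,n,0)$. If $\rho$ bounds the track of $w$, then $w$ acts only on the initial segment of degree $\rho$. This segment has weight $\bbC$, so $\pi_x(w)$ and $\pi'_x(w)$ are the same scalar.

Otherwise, consider the first letter at which the track leaves $\dn\rho$. The earlier letters change only the part of the path before the vertex $(0,0,0;x)$. The letter in question either gives zero or deletes the edge of weight $H$ or $H'$. What remains is a path of prescribed degree and source, lying in $\bbT_*$ or in the circles with $i=1$. Such a path is unique and has weight $\bbC$. Hence $\pi_x(w)$ and $\pi'_x(w)$ have rank at most one.

So for each polynomial $b$ there are an integer $N$ and scalars $f(x)$ such that $\pi_x(b)-f(x)$ and $\pi'_x(b)-f(x)$ have rank at most $N$, for all $x\in\bbT^\circ$. Let $c\in q_nCq_n$ and $\|b-c\|<\varepsilon$. Since $\pi'_x(c)=0$, we get $|f(x)|\le\varepsilon$. Hence every $\pi_x(c)$, and therefore $\pi(c)$, is within $2\varepsilon$ of an operator of rank at most $N$.

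\medskip\noindent\textbf{Step 3: two invariant subspaces.}
Define isometries $V_1,V_2\colon H\to H^\omega$ by $V_1\xi=(\xi)_j$ and $V_2\xi=(v_j\xi)_j$. Let $L_1,L_2$ be their ranges, and put $\ell^1=(n+1,0,0)$ and $\ell^2=(0,n+1,0)$.

For all $x$ near $0$, including $x=0$, there is a path of degree $\ell^i$ from $(n,n,0;x)$. It has weight $H$ and source $(\sigma^{-n}x)_*$. Since sections are continuous at $x=0$, the operators in $\pi(q_n[X_{\ell^i}X_{\ell^i}^*]q_n)$ have range in $L_i$. Also
\[
\pi(q_nC_{\ell^i}q_n)=0\qquad\text{and}\qquad\pi(q_n[X_\three X_\three^*]q_n)=0.
\]
An approximate unit of $[X_zX_z^*]+C_z$ acts as the identity on $M_z$ from the left. For $y\in q_nD_0q_n$ we conclude that
\begin{align}
y\in M_{\ell^i}&\implies\pi(y)H^\omega\subseteq L_i,\label{r1}\\
y\in M_\three&\implies\pi(y)H^\omega\subseteq[\pi(q_nCq_n)H^\omega].\label{r2}
\end{align}

Let $\xi\in H$ be a unit vector, and let $\hat\xi\in q_nX_{\ell^i}$ be a section equal to $\xi$ near $x=0$. Put $y=\hat\xi c'\hat\xi^*$. Then $\pi(y)$ is the projection onto $\bbC V_i\xi$, multiplied by $\lim_\omega\chi_{\sigma^{-n}x_j}(c')\ge1/2$. By (T2), $y\in M_{\ell^i+\three}$. For $c\in q_nCq_n$, conditions (T3) and (T1) give $cy\in M_{\ell^i}$. So $\pi(c)V_i\xi\in L_i$, by \eqref{r1}. Condition (T1) also gives $y\in M_\three$. By \eqref{r2}, therefore,
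\begin{equation}\label{support}
L_1\subseteq[\pi(q_nCq_n)H^\omega].
\end{equation}

We have shown that $L_1$ and $L_2$ reduce the $\ca$-algebra $\pi(q_nCq_n)$. For $c\in q_nCq_n$, the compact operator $V_1^*\pi(c)V_1$ thus commutes with $V_1^*V_2V_2^*V_1=\kappa^2$. Since $\kappa^2$ has no eigenvalues, this compact operator is zero. Hence $\pi(q_nCq_n)$ annihilates $L_1$, which contradicts \eqref{support}.
\end{proof}

\section{Appendix: The chain condition}\label{chain}

We end by identifying the chain condition in familiar cases.

\begin{proposition}\label{chainprop}
\begin{itemize}
\item[(i)] Every finitely generated commutative submonoid of a group satisfies the chain condition.
\item[(ii)] A right LCM Ore monoid satisfies the chain condition if and only if no element has an infinite strictly increasing sequence of left divisors.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The set $\Gamma(\ell,z)$ is a downward closed subset of $\dn z$. Hence $\{s\in P:zs^{-1}\in\Gamma(\ell,z)\}$ is a semigroup ideal of $P$, and it determines $\Gamma(\ell,z)$. Ascending chains of such ideals stabilize, by Dickson's lemma.

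(ii) If $\ell_1<\ell_2<\cdots\le z$, then $\Gamma(\ell_n,z)=\dn\ell_n$ is strictly increasing. Conversely, assume that there is no such sequence. Then $\ell$ and $z$ have a maximal common left divisor $m\in P$, and we claim that $\Gamma(\ell,z)=\dn m$.

The set $\dn m$ is connected and contains $e$. Suppose that $g\le m$ and $g\le g'\le\ell,z$. Since $g^{-1}m$ and $g^{-1}g'$ lie in $P$, the elements $m$ and $g'$ have a least upper bound. This bound is a common left divisor of $\ell$ and $z$, so $g'\le m$ by maximality. Thus $\dn m$ is a whole component, as claimed. For $\ell_1\le\ell_2\le\cdots$, the corresponding elements $m_n$ form an increasing sequence of left divisors of $z$. Therefore $\Gamma(\ell_n,z)=\dn m_n$ is eventually constant.
\end{proof}

By Theorem~\ref{aligned}, split tails exist for all compactly aligned systems over $\bbZ_+^d$, over the multiplicative monoid of positive integers, and over the positive braid monoids. On the other hand, both $\mathbb{Q}_+$ and the lexicographic cone of $\bbZ^2$ carry compactly aligned systems with no split tail. These systems still have regular tails, by Theorem~\ref{main}.

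\end{document}
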